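\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\M{\mathcal M}
\def\Mb{\overline{\mathcal M}}
\def\A{\overline{\mathcal A}}
\def\E{\mathcal E}
\def\O{\mathcal O}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\Fr{\operatorname{Fr}}
\def\Sym{\operatorname{Sym}}
\def\dlog{\operatorname{dlog}}
\def\ord{\operatorname{ord}}
\def\tilde{\widetilde}

\title[Non-uniruled covers of $\M_g$]
{Non-uniruled covers of $\M_g$ \\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic $p$ a variety of general type may be uniruled, and it is unknown whether this happens to the moduli space $\M_g$ of curves of large genus. We show that, in every characteristic, a level independent of $g$ suffices to remove all rational and elliptic curves from $\M_g$. For $p\equiv 1 \bmod 4$ and $p>2g+1$, we also construct a non-uniruled \'etale cover of $\M_g$ of degree less than $2^{16g}$.
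\end{abstract}

\maketitle

\section*{Preface}

Over $\CC$, the space $\M_g$ is of general type for $g\geq 24$ \cite{HM,EH}, so neither it nor any of its covers is uniruled. In characteristic $p$ this inference fails, because a covering family of rational curves can be inseparable \cite{Shi}. Sawin \cite{Saw} proved that $\Mb_{1,n}$ is nevertheless not uniruled for $n\geq p\geq 11$. For unpointed curves of higher genus, the best result known to us comes from Szpiro's inequality \cite{Sz}: an \'etale cover of $\M_g$ which forces all nodes to have thickness at least $10g(g-1)$ contains no rational curves.

Must the level grow with the genus? And how small can a non-uniruled cover be? Theorem 1 answers the first question: thickness $41$ is enough for all $g$ and all $p$. Theorem 2 gives, for half of the primes $p>2g+1$, a cover whose degree is only exponential in $g$. Over $\CC$, every non-trivial connected \'etale cover of $\M_g$, $g\geq 3$, has degree at least $2^{g-1}(2^g-1)$ \cite{BGP}. The two proofs are independent. Neither reaches $\M_g$ itself, and that case remains open.

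Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and \'etale covers are covers of the stack $\M_g$. A variety is {\em uniruled} if its function field has a finite extension, separable or not, of the form $L_0(t)$ with $L_0\supset k$.

\section*{Fibrations with thick nodes}

Let $f:X\to B$ be a stable curve of genus $g\geq 2$ with smooth generic fiber, over a smooth projective curve of genus $b$. A node of a fiber has {\em thickness} $m$ if $X$ is given near it by $xy=t^m$. Let $\nu$ be the number of nodes and $\delta$ the sum of their thicknesses. Put
\[ \omega=\omega_{X/B},\quad \kappa=\omega^2,\quad \lambda=\deg f_*\omega,\quad h=2g-2,\quad \beta=\max(2b-2,0).\]
The class $\omega$ is nef, $12\lambda=\kappa+\delta$, and $\kappa>0$ unless $f$ is isotrivial. The slope inequality $(8+4/g)\lambda\geq\delta$ holds in every characteristic \cite{Mor}, and gives $\delta\leq 5\kappa$.

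\medskip

{\tt Example 1:} {\em Non-abelian level structures.} Let $\Pi$ be the fundamental group of a genus-$g$ surface, $\Pi^{(4)}$ the fourth term of its lower central series, and $\ell\geq 5$ a prime other than $p$. Curves with a Teichm\"uller structure of level $\Pi/\Pi^{(4)}\Pi^\ell$ form a scheme $Y_\ell$, finite and \'etale over $\M_g$. By the computation of local monodromy due to Pikaart and de Jong \cite{PdJ}, a curve over $k((t))$ with such a structure has stable reduction, and all its thicknesses are divisible by $\ell$. The first covers of this kind were Looijenga's \cite{Lo}.

\medskip

{\tt Example 2:} {\em Chains.} The minimal resolution replaces a node of thickness $m\geq 3$ by a chain $E_1,\dots,E_{m-1}$ of $(-2)$-curves. For a $\QQ$-divisor $R=\sum r_jE_j$, put $z_j=r_{j-1}-r_j$, where $r_0=r_m=0$. Then
\[ R\cdot E_j=z_j-z_{j+1},\qquad -R^2=\frac1m\sum_{i<j}(z_i-z_j)^2 .\]
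This gives two estimates.

(a) If all $R\cdot E_j$ are integers and $R\neq 0$, then $-R^2\geq 1-1/m$.

(b) If $R\cdot E_j$ lies in $\frac12+\ZZ$ for $j=1,m-1$, and in $\ZZ$ otherwise, then $-R^2\geq 1/2-1/m$. Indeed, $z_1$ and $z_m$ differ by at least $1/2$ from each of the other $z_j$.

\medskip

{\tt Theorem 1.} {\em Suppose that the Kodaira--Spencer class of $f$ is non-zero, and that every node has thickness at least $6$. Then
\[ \kappa\leq 8\nu+8(g-1)^2\beta .\]}

{\tt Proof.} Let $\sigma:S\to X$ be the minimal resolution, $E=\sum_PE_P$ the sum of the reduced chains over the nodes $P$, and $F$ a fiber. Put $\E=\Omega^1_S(\log E)$. We have $E_P^2=-2$ and $c_2(S)=h(2b-2)+\delta$. The residue sequence gives
\[ c_1(\E)=\omega+(2b-2)F+E,\qquad c_2(\E)=c_2(S)-\delta=h(2b-2).\]
Thus $c_1^2-4c_2=\kappa-2\nu-2h(2b-2)$. If this number is not positive, we are done.

Otherwise, by Shepherd-Barron's theorem \cite[Theorem 1]{SB}, some Frobenius pull-back of $\E$ is unstable in the sense of Bogomolov. That is, for some $e\geq 0$ there is an exact sequence
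\[ 0\to L\to \Fr^{e*}\E\to M\otimes I_Z\to 0 \]
with $L,M$ invertible, $Z$ finite, and $L-M$ in the positive cone. In particular $L\cdot F>M\cdot F$, and $L\cdot M\leq p^{2e}c_2(\E)$.

The natural map $\E\to\omega$ has kernel $\O$ on the generic fiber, where $L$ has positive degree. Hence $L\to\omega^{p^e}$ is non-zero. Let $\tilde D$ be its divisor of zeros, and write
\[ p^{-e}\tilde D=D+R,\qquad D=p^{-e}\sigma^*\sigma_*\tilde D,\qquad R=\sum\nolimits_P R_P,\]
with $R_P$ supported on $E_P$. The $\QQ$-divisor $D$ is effective and orthogonal to the components of $E$. Put $d=D\cdot F$ and $t=d/h$, so that $0\leq t<1/2$. Since
\[ p^{-e}L=\omega-D-R,\qquad p^{-e}M=(2b-2)F+D+R+E,\]
the bound on $L\cdot M$ reads $\omega D-D^2\leq (2b-2)d+R(R+E)$. The Hodge index theorem gives $(D-t\omega)^2\leq 0$. Therefore
\begin{equation}\label{main}
(1-2t)\,\omega D+t^2\kappa\ \leq\ \beta d+\sum\nolimits_P c_P,
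\end{equation}
where
\[ c_P=R_P(R_P+E_P)=(R_P+\tfrac12E_P)^2+\tfrac12\leq\tfrac12 .\]
If $t\geq 1/4$, this yields $\kappa\leq 4h\beta+8\nu$, which suffices.

Assume now that $t<1/4$. We claim that one may take $e=0$. For $e>0$, the canonical connection on $\Fr^{e*}\E$ induces a linear map $L\to M\otimes\Omega^1_S$. On the generic fiber, $\Omega^1_S$ is an extension of $\omega$ by $\O$, whereas
\[ \deg L-\deg M=p^e(1-2t)h>h .\]
So the map vanishes. By Cartier descent, $L$ is the Frobenius pull-back of a saturated subsheaf of $\Fr^{(e-1)*}\E$, with the same $t$. The claim follows by induction.

With $e=0$ the divisor $\tilde D$ is integral. Moreover $d\geq 1$, since otherwise $L$ would split the Kodaira--Spencer extension on the generic fiber. Let $\nu_D$ be the number of nodes lying on $\sigma_*\tilde D$. At these nodes $c_P\leq 1/6$, by Example 2(b) applied to $R_P+\frac12E_P$. At any other node $R_P$ is effective, so $R_PE_P\leq 0$ and $c_P\leq 0$. Hence $\sum c_P\leq\nu_D/6$.

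It remains to bound $\omega D$ from below. Let $\Gamma\subset X$ be a component of $\sigma_*\tilde D$, passing through $\nu_\Gamma$ nodes. If $\Gamma$ is vertical, stability gives $\omega\Gamma\geq\nu_\Gamma/3$. Suppose that $\Gamma$ is horizontal, of degree $d_\Gamma$ over $B$, with strict transform $\tilde\Gamma$. By adjunction,
\[ (\omega+\tilde\Gamma)\tilde\Gamma=2p_a(\tilde\Gamma)-2-(2b-2)d_\Gamma\geq-\beta d_\Gamma .\]
No separability is needed here: $p_a\geq 0$ if $b=0$, and $p_a\geq 1$ if $b\geq 1$. By Example 2(a), $\Gamma^2\geq\tilde\Gamma^2+\frac56\nu_\Gamma$. By the Hodge index theorem, $\Gamma^2\leq 2(d_\Gamma/h)\,\omega\Gamma\leq\frac12\omega\Gamma$. Together these give $\omega\Gamma\geq\frac59\nu_\Gamma-\frac23\beta d_\Gamma$. Summing over $\Gamma$, we obtain
\[ \omega D\geq\tfrac13\nu_D-\tfrac23\beta d .\]
Since $1-2t>1/2$, the terms with $\nu_D$ in \eqref{main} cancel, leaving $t^2\kappa\leq\frac43\beta d$. Thus $\kappa\leq\frac43h^2\beta/d\leq 8(g-1)^2\beta$. $\square$

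\medskip

{\tt Corollary 1.} {\em If the Kodaira--Spencer class is non-zero and all thicknesses are at least $41$, then $\kappa\leq 328(g-1)^2\beta$, and in particular $b\geq 2$. Consequently, for every $g\geq 2$ and every prime $\ell\geq 41$ other than $p$, the cover $Y_\ell$ contains no curves of geometric genus $0$ or $1$.}

{\tt Proof.} We have $8\nu\leq\frac{8}{41}\delta\leq\frac{40}{41}\kappa$ and $\kappa>0$. Given a curve in $Y_\ell$, take for $B$ its smooth projective model. The map to $\M_g$ is generically unramified, so the Kodaira--Spencer class is non-zero, and Example 1 applies. $\square$

\medskip

{\tt Corollary 2.} {\em There is $g_0$, independent of $p$, such that for $g\geq g_0$ and every prime $\ell\geq 7$ other than $p$, the curves of geometric genus $0$ or $1$ in $Y_\ell$ all lie in a nowhere dense closed subset.}

{\tt Proof.} Bakker and Grushevsky \cite{BG} proved that the effective slope of $\Mb_g$ over $\CC$ tends to $0$. So for large $g$ a multiple of $4\lambda-\delta$ is effective, and by semicontinuity it remains so modulo every $p$. On a curve not contained in this divisor, $\kappa=12\lambda-\delta\geq 2\delta\geq 14\nu$. Since $\kappa>0$, Theorem 1 forces $\beta>0$. $\square$

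\medskip

{\tt Remark.} Over $\CC$, a sharper inequality follows from Miyaoka's bound for surfaces with quotient singularities \cite{Mi}, which fails in characteristic $p$. Our use of the Hodge index theorem follows Szpiro \cite{Sz}. The new point is that when $t$ is small, the nodes pay for themselves through adjunction.

\section*{Theta forms and the Cartier operator}

Denote by $C$ the Cartier operator on closed differential forms. It commutes with pull-backs and wedge products. On forms of top degree it is the trace of the Frobenius map \cite[\S 1.3]{BK}.

\medskip

{\tt Lemma 1.} {\em Let $K$ be a function field of dimension $N$ over $k$. Let $\xi\in\Omega^N_K$ be non-zero, with $C^m\xi=\xi$ for some $m>0$. If $\xi$ is regular at every divisorial valuation of every finite separable extension of $K$, then $K$ is not uniruled.}

{\tt Proof.} Suppose that $L=L_0(t)$ is finite over $K$. Let $K'$ be the separable closure of $K$ in $L$. Then $\xi\neq 0$ in $\Omega^N_{K'}$, and $K'\subset L\subset K''=K'^{1/p^e}$ for some $e$ divisible by $m$. Transport $\xi$ to a form $\xi''$ on $K''$ by the isomorphism $x\mapsto x^{p^e}$. It is regular at all divisorial valuations of $K''$, and its trace to $K'$ is $C^e\xi=\xi$. So its trace to $L$ is non-zero.

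Let $T$ be a smooth model of $L_0$. The normalization of $\PP^1\times T$ in $K''$ is finite over $\PP^1\times T$, and traces along finite maps preserve regularity. We get a non-zero regular top form on $\PP^1\times T$, which is impossible. $\square$

\medskip

Now let $p\equiv 1\bmod 4$ and $n\geq 2$. Put $H=\ZZ^n$, with basis $e_1,\dots,e_n$. For $\tau$ in the Siegel half-space, write $q^{xy}=\exp(2\pi i\,x^t\tau y)$, where $xy$ is the product in $\Sym^2H$. Extend $\dlog q^{xy}$ bilinearly to $H\otimes\CC$, and put
\[ P(v)=\dlog q^{ve_1}\wedge\dots\wedge\dlog q^{ve_n}.\]
To a pair of characteristics $\mu=(a,b)$, $\mu'=(a',b')$ in $\{0,1\}^{2n}$ we associate the holomorphic $n$-form
\[ \Theta_{\mu\mu'}=\sum_{x\in\frac a2+H}\ \sum_{y\in\frac{a'}2+H} e^{\pi i(b\cdot x+b'\cdot y)}\,q^{(x^2+y^2)/2}\,P(x+iy).\]

Let $\A$ be a smooth projective toroidal compactification, over $\ZZ[\frac12,\zeta_8]$, of the moduli space of principally polarized abelian $n$-folds with symplectic level $8$ structure. We use its boundary charts, the Koecher principle and the $q$-expansion principle from \cite[Chapters IV, V]{FC}.

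\medskip

{\tt Lemma 2.} {\em The $2^{4n}$ forms $\Theta_{\mu\mu'}$ are regular forms on $\A$, permuted by $Sp_{2n}(\ZZ/8)$ up to eighth roots of unity. Their reductions modulo a prime over $p$ are closed and fixed by a power of $C$.}

{\tt Proof.} Consider the product $\theta_\mu(z,\tau)\theta_{\mu'}(iz,\tau)$ of Riemann theta functions. In the theta transformation formula \cite{Ig}, the two Gaussian factors cancel, because $1+i^2=0$. So the Taylor terms of degree $n$ in $z$ are modular forms of type $\Sym^n\otimes\det$. They are permuted by $Sp_{2n}(\ZZ)$ up to eighth roots of unity, and fixed by the principal congruence subgroup of level $8$. The rule $v^n\mapsto P(v)$ is an equivariant linear map $\Sym^n\otimes\det\to\Lambda^n\Sym^2$, and takes these Taylor terms to constant multiples of the $\Theta_{\mu\mu'}$. By the two principles just cited, the $\Theta_{\mu\mu'}$ are logarithmic forms on $\A$.

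Their expansions have the same shape at all $0$-dimensional cusps. A boundary divisor corresponds to a positive semi-definite form $\phi$ on $H$. The residue along it is the contraction with $\phi$ of the terms satisfying $\phi(x,x)+\phi(y,y)=0$. For such terms $v=x+iy$ lies in the kernel of $\phi$, and the contraction of $P(v)$ is zero. So there are no poles.

Write $p=\varpi\bar\varpi$ in $\ZZ[i]$, and reduce modulo a prime over $\varpi$. The coefficients then lie in $\mathbb F_p$. Each term is closed, since its exponent $v\bar v/2$ is a multiple of $v$, and so is each term obtained by dividing the exponent by a power of $p$. The operator $C$ discards a closed term whose exponent is not divisible by $p$, and otherwise divides the exponent by $p$.

A term with non-zero reduction has $v\not\equiv 0\bmod\varpi$. By Gauss's lemma, its exponent is divisible by $p^m$ exactly when $v$ is divisible by $\rho=\bar\varpi^m$. Choose $m>0$ with $\rho\equiv 1\bmod 8\varpi$. Multiplication by $\rho$ preserves the range of summation and the factor $e^{\pi i(b\cdot x+b'\cdot y)}$. It multiplies $v\bar v$ by $p^m$, and $P(v)$ by $\rho^n\equiv 1$. Therefore $C^m\Theta_{\mu\mu'}=\Theta_{\mu\mu'}$. $\square$

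\medskip

{\tt Remark.} The $\Theta_{\mu\mu'}$ are singular theta series of the kind studied by Freitag and Weissauer \cite{We}, and their regularity over $\CC$ is a case of \cite{FP}. Obstructions to uniruledness from the action of Frobenius, close in spirit to Lemma 1, appear in \cite{RW,Saw,Pa}.

\section*{A cover of exponential degree}

A Prym variety of a curve of genus $g$ has dimension $n=g-1$, and $\dim\M_g=3n$. So three theta forms on three Prym varieties multiply to a form of top degree.

\medskip

{\tt Theorem 2.} {\em Let $g\geq 3$, $p\equiv 1\bmod 4$ and $p>2g+1$. Then $\M_g$ has, over $k$, a connected finite \'etale cover of degree less than $2^{16g}$ which is not uniruled.}

\medskip

{\tt Proof.} Let $K_0=k(\M_g)$. The generic curve has no automorphisms, and is defined over $K_0$. For each non-zero $2$-torsion point $\eta$ of its Jacobian, choose a level $8$ structure on the Prym variety. This gives a point $\varphi_\eta$ of $\A$ over the separable closure of $K_0$. The $\eta$ and the $\varphi_\eta$ generate a Galois extension $\tilde K$ of $K_0$, the function field of a finite \'etale cover of $\M_g$. Consider the forms
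\begin{equation}\label{xi}
\xi=\varphi_{\eta_1}^*\Theta_1\wedge\varphi_{\eta_2}^*\Theta_2\wedge\varphi_{\eta_3}^*\Theta_3\ \in\ \Omega^{3n}_{\tilde K},\qquad \eta_1+\eta_2+\eta_3=0,
\end{equation}
where each $\Theta_j$ is one of the $\Theta_{\mu\mu'}$. By Lemma 2, each $\xi$ is fixed by a power of $C$. Since $\A$ is proper, $\xi$ is regular at all divisorial valuations of all finite separable extensions of $\tilde K$.

\smallskip

{\em Descent.} Suppose that some $\xi$ is non-zero. The Galois group permutes the forms \eqref{xi} up to eighth roots of unity. So the orbit of $\xi$ has at most $8\cdot 2^{4g}\cdot 2^{12n}<2^{16g}$ elements. The fixed field $K$ of its stabilizer is the function field of an \'etale cover of that degree, and $\xi\in\Omega^{3n}_K$.

Let $K'/K$ be finite and separable, and let $w'$ be a divisorial valuation of $K'$. We claim that $K'\tilde K/K'$ is tame at $w'$. Elements of inertia act on the $2$-adic Tate module of an abelian variety with characteristic polynomials in $\ZZ[T]$ \cite[Exp.~IX, \S4]{SGA}. In dimension at most $g$, an operator of order $p$ would thus require $p-1\leq 2g$. Hence wild inertia acts trivially on the $2$-torsion of the Jacobian. Being a pro-$p$ group with $p$ odd, it does not obstruct the descent of the double covers, and it acts trivially on the $8$-torsion of their Prym varieties as well. This proves the claim.

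If $w$ lies over $w'$ with ramification index $e$, then
\[ 0\leq\ord_w\xi=e\ord_{w'}\xi+e-1 .\]
So $\ord_{w'}\xi\geq 0$, and by Lemma 1 the field $K$ is not uniruled.

\smallskip

{\em Degeneration.} It remains to find a non-zero $\xi$. Let $\Gamma$ be the prism graph: two $n$-gons $A$ and $A'$, joined by $n$ spokes $s_0,\dots,s_{n-1}$. It is the dual graph of a stable curve of genus $g$ with rational components. The versal deformation of this curve has base $k[[q_e]]$, with one parameter for each of the $3n$ edges.

A non-trivial class $\eta\in H^1(\Gamma,\pm1)$ defines a double cover $\tilde\Gamma$ with involution $\iota$, and an \'etale double cover of the family. Let $H_\eta$ be the lattice of anti-invariant integer cycles on $\tilde\Gamma$. For $x\in H_\eta$, let $x(e)$ be the coefficient of a fixed lift of $e$. The module $H_1(\tilde\Gamma)$ is the sum of $\ZZ$ and a free $\ZZ[\iota]$-module of rank $n$, so $H_\eta=(1-\iota)H_1(\tilde\Gamma)$ has rank $n$.

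The periods of the Jacobian of the double cover are, up to units, the monomials given by the edge pairing on $H_1(\tilde\Gamma)$ \cite[III.8]{FC}. The Prym variety is the image of $1-\iota$, with half the induced polarization. It is therefore uniformized by $H_\eta$, with periods
\[ q^{xy}=(\text{unit})\cdot\prod_e q_e^{x(e)y(e)}.\]
A choice of eighth roots gives a level structure, and $\varphi_\eta^*\Theta_{\mu\mu'}$ is obtained by substituting these periods into the series. The term with $v=x+iy$ is the product of a unit, the monomial $\prod_e q_e^{(x(e)^2+y(e)^2)/2}$, and
\begin{equation}\label{lead}
\bigwedge_{j=1}^n\Big(\sum_e v(e)\,e_j(e)\dlog q_e\Big)+\text{higher order terms},
\end{equation}
where $e_1,\dots,e_n$ is now a basis of $H_\eta$.

A simple cycle $c$ with $\eta(c)=1$ gives a primitive vector $\tilde c\in H_\eta$, with coefficients $\pm1$ on $c$ and $0$ elsewhere. On the coset $\tilde c/2+H_\eta$, all the numbers $x(e)^2$ attain their minimum simultaneously, and exactly at $x=u\tilde c/2$ with $u=\pm1$. By the choice of $b$, we can make $e^{\pi i b\cdot x}$ proportional to either $1$ or $u$ on these two vectors. The same applies to $y$. The unit depends only on $x^2+y^2$, so it is common to all terms of lowest degree.

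\smallskip

{\em The three factors.} For even $n$, let $c$ be a zigzag cycle through all the spokes. For odd $n$, let $c$ be a zigzag cycle through $s_1,\dots,s_{n-1}$, and $c'$ the square through $s_0$ and $s_1$. These cycles, together with $A$ and $A'$, are independent modulo $2$. So we can choose $\eta_1,\eta_2,\eta_3$, with trivial product, such that
\[ \eta_1(A)=\eta_2(A')=1,\qquad \eta_1(A')=\eta_2(A)=\eta_3(A)=\eta_3(A')=-1,\]
and $\eta_3$ is trivial on $c$, and on $c'$ when $n$ is odd.

Restriction to the edges of $A$ is injective on $H_{\eta_1}\otimes k$. Indeed, a cycle vanishing on $A$ vanishes on the spokes, and $A'$ carries no anti-invariant cycle because $\eta_1(A')=-1$ and $p\neq 2$. Likewise, $H_{\eta_2}\otimes k$ injects into functions on the edges of $A'$, and $H_{\eta_3}\otimes k$ into functions on the spokes. So the three corresponding $n\times n$ minors of the matrices $(e_j(e))$ are non-zero.

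For $\Theta_1$, take $x\in\tilde A/2+H_{\eta_1}$ and $y\in H_{\eta_1}$, with sign factor $u^n$. The two terms of lowest degree are equal, and by \eqref{lead} their sum is a non-zero multiple of a monomial times $\bigwedge_{e\in A}\dlog q_e$. Choose $\Theta_2$ in the same way for $A'$.

In the product $\xi$, the lowest part of $\Theta_3$ then contributes only through its coefficient at $\bigwedge_j\dlog q_{s_j}$. Up to a non-zero factor, this is the sum of $\prod_jv(s_j)$ over the minimal vectors $v$, weighted by the sign factor.

For even $n$, take $x\in\tilde c/2+H_{\eta_3}$ and $y\in H_{\eta_3}$. The product does not depend on $u$, and with the trivial sign factor the sum is non-zero.

For odd $n$, take $x\in\tilde c/2+H_{\eta_3}$ and $y\in\tilde c'/2+H_{\eta_3}$. The minimal vectors are $v=(u\tilde c+iu'\tilde c')/2$, and the product is a non-zero multiple of
\[ u^{n-2}u'(u\pm iu')=u'\pm iu .\]
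With the sign factor $u'$, the sum over $u,u'$ equals $4\neq 0$.

In both cases the lowest-degree part of $\xi$ is non-zero. $\square$

\medskip

{\tt Corollary 3.} {\em For every $g\geq 3$ and every $p\equiv 1\bmod 4$, the cover of $\M_g$ defined by the $2$-torsion of the Jacobian and level $8$ structures on the Prym varieties is not uniruled.}

{\tt Proof.} Apply Lemma 1 to $\tilde K$. The hypothesis $p>2g+1$ was used only in the descent to $K$. $\square$

\end{document}
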